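# Low temperature magnetism of the alternating chain model for (VO)₂P₂O₇: exact ESR intensity and susceptibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low temperature magnetization, ESR intensity and susceptibility of the spin 1/2 alternating Heisenberg chain rigorously for every dimerization 0 < δ < 1. The lowest triplets form a single band with a unique quadratic minimum Δ ≥ 4Jδ. For all fields below Δ the magnetization is that of an ideal gas of these triplets, up to an exponentially small relative error. This proves the law χ ≃ AT^{−1/2}e^{−Δ/T}, including its prefactor. A fit with a dispersionless triplet overestimates the gap by a calculable amount.

## I. Introduction

Spin gaps in one dimensional magnets are usually read off from activated behaviour of the susceptibility or of a resonance line. The result depends on the power of T assumed in front of the exponential.

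For (VO)₂P₂O₇ (VOPO), powder susceptibility data fitted both a ladder and an alternating chain [1], and neutron scattering decided for the chain [2]. Prokofiev et al. [3] measured single crystals and obtained J = 51 K and δ = 0.2 by diagonalizing up to 16 spins. Their ESR intensity gave a singlet–triplet gap of 67 K, against 58 K quoted for the model [4]. NMR later revealed two inequivalent chains with gaps of 35 K and 68 K [5].

These later values rest on the law χ ∝ T^{−1/2}e^{−Δ/T} of Troyer, Tsunetsugu and Würtz [6], which is also used in the analysis of Johnston et al. [7]. Its derivation assumes a single band of effectively independent triplets with a quadratic minimum. Rigorous constructions of such bands are available for weak perturbations of decoupled units [8], whereas the two couplings in VOPO have ratio about 2/3. Exponential decay for all δ follows from the loop representation [9] together with Ref. [10], but this gives neither the band nor the prefactor. Ornstein–Zernike theory gives sharp asymptotics for two-point functions of discrete random-cluster models [11]. We know of no proof of the thermal law for the alternating chain at general δ.

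In this paper we prove the assumptions and the law for all 0 < δ < 1, and extend the law to all fields below the gap. Section II sets up the loop method. Sections III A and III B give the results, and Section III C completes the proofs.

## II. Method

The Hamiltonian is

$$H=2J\sum_i\bigl(1+\delta(-1)^i\bigr)\,\vec S_i\cdot\vec S_{i+1},\qquad J_1=2J(1+\delta),\quad J_2=2J(1-\delta). \tag{1}$$

A *cell* is the pair of spins on a strong bond, and U is translation by one cell. We put β = 1/T and h = gμ_B B. A ring of L cells has a unique singlet ground state Ω [12], from which we measure energies. The positive constants c, C, p depend only on the couplings and the field range, and may change from line to line. In proofs J₁ = 1, and β and L are large.

We recall the representation of Ref. [9]. Rotate every second spin by π about z. The singlet becomes |s⟩ = |↑↓⟩ + |↓↑⟩, and H = −½ΣJ_x|s⟩⟨s|_x + const. In the expansion of e^{−tH}, each site carries a vertical time line and bond x carries rungs at rate J_x/2. A line arriving at a rung crosses it and reverses direction. Each resulting loop has weight 2. A loop winding w times around the time direction contributes ±w/2 to S^z.

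A *link state* is a product of |s⟩ over a noncrossing pairing of the ring. It serves as a boundary condition in time. Let d be the link state of the strong bonds. Since Ω is the normalized limit of e^{−tH}d, it is a nonnegative combination of link states.

Colour the strips over strong bonds black and the others white. Strong rungs cut black strips, weak rungs bridge them, and the loops bound the black *clusters*. By Euler's formula the loop measure is the continuum random-cluster measure with cut rate J₁/4, bridge rate J₂ and weight 4 per cluster. Link states act as boundary wirings, and d is the free boundary. On a torus the two weights differ by a factor 4 when a cluster winds in two independent directions, and agree otherwise.

We use three standard properties [9,13]. "Increasing" refers to adding bridges and removing cuts.

- **(P1)** The measure is positively associated, has the domain Markov property, and increases with the domain and the wiring. After some clusters are revealed, the rest is a random-cluster measure on their complement.
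- **(P2)** Conditional rung rates lie between J_x/4 and J_x.
- **(P3)** Let two such measures have the same local weights in a region W. Their expectations of a [0,1]-valued function supported in W′ ⊂ W differ by at most the probability, in wired W, that W′ is connected to ∂W.

A *tile* is a cell times a time interval of length between 1 and 2. The first lemma is a version of the decay in Ref. [10] that is uniform in boundary conditions. Its winding argument is related to Ref. [14].

**Lemma 1.** *On a rectangle, cylinder or torus with periods at least C, and with any wiring, the probability that a given tile meets a connected black set which meets n tiles and stays a distance C from the wired boundary is at most Ce^{−cn}.*

*Proof.* Work first in a planar domain. Let Γ be the loop through a fixed point o, and let p_x(τ) be the probability that (x,τ) ∈ Γ. Insert a rung on bond (x,x+1) at time τ.

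- If both ends lie on Γ, the loop splits, the weight doubles, and the new Γ traverses the rung once.
- If one end lies on Γ, two loops merge, the weight halves, and Γ traverses the rung twice.

Hence the expected rate at which Γ traverses the bond is

$$\tfrac12J_x\,[\,p_x(\tau)+p_{x+1}(\tau)\,]. \tag{2}$$

Orient Γ with black on its left. It turns by +π at strong rungs and by −π at weak rungs. Let B be a rectangle of whole cells that avoids o and the wired boundary. Let n_s and n_w count traversals of strong and weak bonds inside B. Let X_t count crossings of its top and bottom, and X_s crossings of its sides. Each arc of Γ ∩ B is simple and meets ∂B perpendicularly, so it turns by at most π. Each side crossing contributes −π/2. Therefore

$$n_s-n_w\le \tfrac12X_t+X_s. \tag{3}$$

The rectangle may overlap a free boundary, whose caps only add left turns.

Let B_r be a box of radius r, and V(r) the expected vertical length of Γ in it. Apply (2) and (3) to boxes of half-width r, averaging the half-height over [r,r+1]. This gives

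$$(J_1-J_2)V(r-1)\le 2\,[V(r+1)-V(r-1)].$$

Thus V(2r) ≤ Cr²e^{−cr} when o lies outside B_{4r}.

Consider a loop that meets B_r and leaves B_{5r}. It has vertical length at least 1 both in B_{2r} and in B_{5r}∖B_{4r}, unless it uses r−1 successive bridges whose time separations sum to less than 1. By (P2) this exception has probability at most C^r/(r−2)!. Integrating over o ∈ B_{5r}∖B_{4r}, we find that such a loop exists with probability at most Ce^{−cr}.

Now take r = ⌈ln²R⌉, and call a loop *short* if its diameter is at most 12r. With probability tending to one, all loops in the free box B_R are short, and so are all loops meeting B_{0.9R} in the wired box. This holds uniformly for couplings (J₁e^{−u}, J₂e^{u}), 0 ≤ u ≤ u₀, with u₀ small.

Place N ≥ cR²/r² disjoint boxes of radius 100r in B_{R/2}. Let 𝒜 be the event that each contains a connected black set of diameter above 20r. Let D be the least number of bridge additions and cut removals needed to achieve 𝒜. In the free box 𝔼D ≥ N/2, because every cluster lies inside its outer loop.

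Following Grimmett and Piza [15], note that Y + D is increasing, where Y = #bridges − #cuts. By (P1),

$$\frac{d}{du}\ln P(\mathcal A)=\frac{\mathrm{Cov}(Y,1_{\mathcal A})}{P(\mathcal A)}\ge \mathbb E D\ge N/2 .$$

So P(𝒜) ≤ e^{−u₀N/2} at u = 0. Wiring the boundary multiplies probabilities by at most e^{CR}. Hence 𝒜 has vanishing probability in the wired box too.

Suppose all loops meeting B_{0.9R} are short. The points of B_{0.8R} not enclosed by a short loop then have one colour: join two of them by a segment and detour around the outermost loops it meets. A black path from B_{R/2} to ∂B_R forces this colour to be black, and then the same detours produce 𝒜. The wired probability of such a path therefore tends to zero.

Finally fix R large and cover the domain by boxes B_{R/2} with bounded overlap. A connected set meeting n ≫ R² tiles crosses the annuli around a connected family of m ≥ cn/R² boxes. There are at most C^m such families, with C independent of R. Each contains cm disjoint annuli. By (P1), each of these is crossed with conditional probability at most the wired one. Summing proves the lemma. ∎

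**Lemma 2.** *If η = CLe^{−ct} is small, then for link states a, b of the ring*

$$\langle a|e^{-tH}|b\rangle=\langle a|\Omega\rangle\langle\Omega|b\rangle\,(1+O(\eta)),\qquad \mathrm{Tr}\,U^se^{-2tH}=1+O(\eta).$$

*Proof.* Write Z(a,b) for the matrix element, and let ℰ be the event that no cluster joins top and bottom. By Lemma 1, P_{ab}(ℰ) ≥ 1 − η.

Relative to free boundaries, the two wirings separately multiply the weight by increasing functions α_a and α_b. Their joint factor is at least α_aα_b, with equality on ℰ. Positive association gives 𝔼α_aα_b ≥ 𝔼α_a𝔼α_b. Revealing the clusters that touch the bottom gives 𝔼α_aα_b1_ℰ ≤ 𝔼α_a𝔼α_b. Hence

$$(1-\eta)Z(a,b)\le Z(a,d)Z(d,b)/Z(d,d)\le Z(a,b).$$

Expanding Ω in link states yields the first claim.

The part Q₀ of e^{−tH} coming from ℰ is a nonnegative combination of operators |a⟩⟨b|. By Lemma 1 on the torus and the first claim,

$$(1-C\eta)\,\mathrm{Tr}\,e^{-2tH}\le \mathrm{Tr}\,Q_0e^{-tH}\le(1+C\eta)\langle\Omega|Q_0|\Omega\rangle\le1+C\eta .$$

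The excited states thus have total weight O(η), and UΩ = Ω. ∎

## III. Results and Discussion

### A. Resonance

Let ε₁(L,k) ≤ ε₂(L,k) ≤ … be the triplet energies of the ring with U = e^{ik}, each multiplet counted once.

**Theorem 1.** *For every 0 < δ < 1 there are Δ ≥ J₁ − J₂, γ > 0 and a continuous even function ω such that, for large L and uniformly in k,*

$$\min\{\varepsilon_1(L,k),\Delta+\gamma\}=\omega(k)+O(e^{-c\sqrt L}),\qquad \varepsilon_2(L,k)\ge\Delta+\gamma .$$

*Moreover ω(0) = Δ, ω(k) > Δ for k ≠ 0, ω is analytic near 0, and ω″(0) > 0.*

Thus ω is the triplet dispersion, cut off at Δ + γ. Let m(h,T) be ⟨S^z⟩ per cell in the infinite chain.

**Theorem 2.** *For every h₁ < Δ, uniformly in |h| ≤ h₁ as T → 0,*

$$m(h,T)=2\sinh\frac hT\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,e^{-\omega(k)/T}\;\bigl[1+O(e^{-c/T})\bigr]. \tag{4}$$

For isotropic exchange the resonance lies at energy h, and its integrated absorption is proportional to ⟨[S⁺,S⁻]⟩ = 2⟨S^z⟩. The ESR intensity is therefore

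$$I(T)\propto \sinh(h/T)\,\sqrt T\,e^{-\Delta/T}\,[1+O(T)]. \tag{5}$$

For J = 51 K and δ = 0.2, Theorem 1 gives Δ ≥ 40.8 K. The frequencies of Ref. [3], 134–288 GHz or 6.4–13.8 K, all lie in the field range of Theorem 2. The 36 K neutron mode cannot be a triplet of a single chain with these parameters.

A dispersionless triplet at energy E would give (5) without the factor √T. Matching that form to (5) at temperatures T₁ < T₂ of fixed ratio yields

$$E=\Delta+\frac{T_1T_2\ln(T_2/T_1)}{2(T_2-T_1)}+O(T_2^2). \tag{6}$$

For 10 K and 30 K the second term is 8.2 K, comparable to the difference between 67 K and 58 K. This is only an illustration, since we have not evaluated the constants in the error terms.

### B. Susceptibility

The free energy of a chain is analytic in h at T > 0 [16], so we may divide (4) by h and let h → 0. Laplace's method then gives, per cell and in units of (gμ_B)²,

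$$\chi(T)=\sqrt{\frac{2}{\pi\,\omega''(0)\,T}}\;e^{-\Delta/T}\left[1-\frac{\omega^{(4)}(0)}{8\,\omega''(0)^2}\,T+O(T^2)\right]. \tag{7}$$

The leading term is the law of Ref. [6]. By (4), the derivatives of ω at 0 determine every higher power of T as well. Interactions between triplets do not enter at any algebraic order. For the two inequivalent chains of Ref. [5], treated as independent, the two contributions add.

### C. Discussion of the susceptibility

We now prove the theorems. We first show that the lowest triplet is separated from the others by an inverse power of L. We then show that levels near the gap converge faster than any power of L. Together these facts force a single band.

**Step 1: polynomial splitting.** We claim

$$\varepsilon_2(L,0)-\varepsilon_1(L,0)\ge L^{-p},\qquad \varepsilon_1(L,k)-\varepsilon_1(L,0)\ge L^{-p}\quad(k\ne0). \tag{8}$$

A *marked state* a is a link state ā with one pair replaced by |↑↑⟩. Its *position* is the cell containing the odd site of that pair. Marked states span the triplets with S^z = 1. They generate a pointed cone 𝒞, which is preserved by U and by each |s⟩⟨s|_x. Write v ⪰ v′ if v − v′ ∈ 𝒞, and X ≳ Y if X ≥ L^{−p}Y.

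Take t = C ln L so that η is small, and put z(a) = ⟨ā|Ω⟩. The loop expansion gives

$$\langle a|e^{-tH}|b\rangle=\tfrac12\langle\bar a|e^{-tH}|\bar b\rangle\,P(\text{both marks lie on one loop}).$$

If the positions agree, the marks are joined when no rung touches their common odd site. If they differ by one, it suffices that exactly two suitably ordered rungs touch the three sites concerned. By (P2), both events have probability at least e^{−Ct}. Lemma 2 now gives

$$\langle a|e^{-tH}|b\rangle\le z(a)z(b),\qquad \langle a|e^{-tH}|b\rangle\gtrsim z(a)z(b)\ \text{ if the positions differ by at most 1}. \tag{9}$$

By the Perron–Frobenius theorem and averaging over U, there is a lowest triplet ψ = Σψ_b b with translation invariant ψ_b ≥ 0. Its energy is ε = ε₁(L,0), and the trial state S_x⁺Ω shows ε ≤ C. Normalize Σψ_b z(b) = 1. Then (9) gives ⟨a|ψ⟩ ≳ z(a) ≳ ⟨a|ψ⟩.

Let Q be the part of e^{−tH} in which no rung touches cell 0 and no other cluster joins top and bottom. For S^z = 1 it has the form Σq(b,b′)|b⟩⟨b′|, with q ≥ 0 and both marks on cell 0. By (P2) and Lemma 1,

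$$\sum q(b,b')z(b)z(b')=2\langle\Omega|Q|\Omega\rangle\gtrsim1 .$$

Put w = Σq(b,b′)z(b′)b, so that ⟨ψ|w⟩ ≳ 1. If a has position 0 or ±1, then

$$e^{-2tH}a\succeq Qe^{-tH}a\succeq L^{-p}z(a)\,w .$$

Let 𝒫 = {v ∈ 𝒞 : ⟨ψ|v⟩ = 1}, and let hats denote normalization into 𝒫. For a at position j we obtain, with θ = L^{−p},

$$e^{-2t(H-\varepsilon)}\hat a=\theta\,U^j\,\frac{\hat w+U\hat w}{2}+(1-\theta)v,\qquad v\in\mathcal P .$$

This is a Doeblin condition. Let ψ′ ⊥ ψ be a triplet of energy ε′ and momentum k, taken real if k = 0. Consider the function ⟨ψ′|·⟩ on 𝒫. Its oscillation, for k = 0, gives e^{−2t(ε′−ε)} ≤ 1 − θ. Its maximal modulus, for k ≠ 0, gives e^{−2t(ε′−ε)} ≤ 1 − θ(1 − |cos(k/2)|). This proves (8).

**Step 2: a trace formula independent of L.** We claim there are λ > 0 and numbers ν(β,s) ≥ 0, vanishing for |s| > Cβ, such that F(β,k) = Σ_sν(β,s) cos ks satisfies

$$\sum_n e^{-\beta\varepsilon_n(L,k)}=F(\beta,k)+O(e^{-c\beta})F(\beta,0)\qquad\text{for }\beta^2\le L\le e^{\lambda\beta}. \tag{10}$$

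The trace Tr U^s e^{−βH}, with |s| ≤ L/2, is the loop sum on the torus with periods (L,0) and (s,β). Call a cluster *small* if it meets at most Aβ tiles. By Lemma 1, all clusters are small except with probability CLβe^{−cAβ}. We call errors of this kind negligible. The constant A is chosen below.

The cycles in the tiles of a small cluster are generated by period vectors of length O(β). Two independent such vectors would span an area O(β²) < Lβ. So no small cluster winds in two directions, and the loop and random-cluster measures agree up to negligible errors.

All noncontractible loops are parallel, and they are even in number. Hence S^z = 1 requires them to wind exactly once in time. For small clusters this forces the class (s,β), with |s| ≤ Cβ. Let K count the small clusters winding in this class. Each has two winding boundary loops, so K = 1 gives S^z = 1 with probability 1/4.

Reveal the clusters meeting time zero one at a time. By (P1) and Lemma 1,

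$$P(K\ge j+1)\le CLe^{-c\beta}\,P(K\ge j). \tag{11}$$

For small λ, this and Lemma 2 give, up to negligible errors,

$$\mathrm{Tr}_{S^z=1}U^se^{-\beta H}=\tfrac14\,\mathbb EK\,(1+O(e^{-c\beta})).$$

Share each counted cluster equally among the cells in which it meets time zero. By translation invariance, 𝔼K/L is the expected share of cell 0. This share lies in [0,1] and depends only on the configuration within distance CAβ. For |s| ≤ Cβ, a neighbourhood three times larger is the same in all tori with L ≥ β². By (P3) and Lemma 1, 𝔼K/L is therefore independent of L ≥ β² up to negligible errors.

Define ν(β,s) = 𝔼K/(4L) at L = ⌈β²⌉. An isolated uncut cell is a small winding cluster, so ν(β,0) ≥ e^{−Cβ} with C independent of A. For large A, all negligible errors are thus O(e^{−cβ})ν(β,0).

Fourier transformation in s proves (10) for all states with S^z = 1. Those with total spin at least 2 contribute at most Tr_{S^z=2}e^{−βH}. By (11) at s = 0, this is O(e^{−cβ})ν(β,0). The claim follows.

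**Step 3: the lowest triplet stays single.** Put a(β) = −β^{−1}ln F(β,0) ≤ C. For x_n ≥ 0, the quantity (Σx_n^β)^{1/β} decreases with β. So (10) gives a(β′) ≥ a(β) − Ce^{−cβ} for β′ ∈ [β,2β], and by iteration for all β′ ≥ β. Hence a(β) has a limit, which we call Δ. Taking β = √L/2 in (10),

$$a(\beta)-o(1)\le\varepsilon_1(L,0)\le2a(2\beta)-a(\beta)+o(1),$$

so ε₁(L,0) → Δ.

Write f_β(k) = e^{βΔ}F(β,k) and a_n = ε_n(L,k) − Δ ≥ −o(1). Since f_β(0) = e^{o(β)}, in the range of (10) we have

$$\sum_ne^{-\beta a_n}=f_\beta(k)+O(e^{-c\beta}). \tag{12}$$

Use (12) at β = λ^{−1}ln L and set ρ = λ/40. At most L^{1/20} of the a_n are below ρ. For all larger β, the others contribute at most L^{1/20}e^{−ρβ}.

Compare the rings L and 2L at the same k, and let B = √L/4. Let (u_i) be the list (a_n) for one ring and (v_j) the list for the other. Alternatively, let both be the lists (a_m + a_n)_{m<n}, whose exponential sums are

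$$\tfrac12\Bigl[\Bigl(\sum_n e^{-\beta a_n}\Bigr)^2-\sum_n e^{-2\beta a_n}\Bigr].$$

In either case there is a sublist of (u_i) with M ≤ L^{1/10} entries such that

$$\Bigl|\sum_{\rm sub}e^{-\beta u_i}-\sum_je^{-\beta v_j}\Bigr|\le e^{-c_1B}\qquad(B\le\beta\le2B).$$

Let u and v be the minima of the two full lists, and suppose v < u and v ≤ c₁/2. As in Prony's method, form the polynomial

$$\prod_{\rm sub}(x-e^{-u_i})^2=\sum_l\pi_lx^l\ge0,\qquad \sum_l|\pi_l|\le9^M.$$

Combine the differences above at β = B + l with coefficients π_l. The u terms cancel and every v term is nonnegative. Therefore

$$e^{-Bv}(e^{-v}-e^{-u})^{2M}\le9^Me^{-c_1B}.$$

This excludes M = 0 and gives u − v ≤ e^{−L^{1/3}}. The roles of the two rings can be exchanged.

Now follow a sequence L = 2^jL₀. If the minimum of either list has lower limit 0, the estimate shows that it converges to 0 and is O(e^{−L^{1/3}}). This applies to ε₁(L,0) − Δ. By (8) it cannot apply to ε₁(L,0) + ε₂(L,0) − 2Δ, nor to ε₁(L,k) − Δ for k ≠ 0. Along these sequences,

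$$\liminf\varepsilon_2(L,0)>\Delta,\qquad \liminf\varepsilon_1(L,k)>\Delta\quad(0\neq k\in2\pi\mathbb Z/L_0). \tag{13}$$

The intervals [√L/4, √L] cover all large β. Equations (12) and (13), with the bound on the number of levels, then give

$$f_\beta(0)\to1. \tag{14}$$

**Step 4: the band.** The function f_β is a trigonometric polynomial of degree at most Cβ, with nonnegative coefficients and |f_β| ≤ f_β(0). Given any real k, choose L = ⌊e^{λβ}⌋ and the nearest allowed momentum. By (12) there are x₁ ≥ x₂ ≥ … ≥ 0 with

$$f_{\beta'}(k)=\sum_nx_n^{\beta'/\beta}+O(e^{-c\beta})\qquad(\beta\le\beta'\le4\beta).$$

Put

$$D_\beta=\tfrac12(f_\beta^2-f_{2\beta})=\sum_{m<n}x_mx_n+O(e^{-c\beta}).$$

Then |D_{2β}| ≤ D_β² + Ce^{−cβ}, and (14) gives |D_β| ≤ 0.6 for large β. Iteration yields |D_β| ≤ Ce^{−cβ}, uniformly in real k. A similar squaring argument underlies the recent proof of the Haldane gap [17].

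Since (Σ_{n≥2}x_n)² ≤ 2Σ_{m<n}x_mx_n, we obtain, with a new c,

$$\sum_{n\ge2}x_n=O(e^{-c\beta}),\qquad f_{\beta'}=|f_\beta|^{\beta'/\beta}+O(e^{-c\beta})\quad(\beta\le\beta'\le2\beta). \tag{15}$$

Set γ = c/8 and ω_β = Δ + min{γ, −β^{−1}ln|f_β|}. By (15), |ω_{β′} − ω_β| ≤ Ce^{−cβ/2}. So ω_β converges uniformly to a continuous even function ω ≥ Δ with ω(0) = Δ, and

$$f_\beta(k)=e^{-\beta(\omega(k)-\Delta)}+O(e^{-\gamma\beta}). \tag{16}$$

For a given ring, the same bound on Σ_{n≥2}x_n holds at β = √L/2. This proves the statements of Theorem 1 about ε₁ and ε₂.

*Unique minimum.* The ratio f_β(k)/f_β(0) is the average of cos ks under a probability distribution on s. By (16), it tends to 1 exactly when ω(k) = Δ. These k therefore form a closed subgroup of the circle. Any nontrivial closed subgroup contains a nonzero rational multiple of 2π, which (13) excludes.

*Analyticity.* Since D_β has degree at most Cβ, its bound on the real axis implies |D_β(k)| ≤ Ce^{−cβ/2} in a fixed complex strip. Fix a large β₀ and a small disc about 0, inside the strip, on which |β₀^{−1}ln f_{β₀}| ≤ c/16. By induction along β = 2^jβ₀, on this disc

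$$|\beta^{-1}\ln f_\beta|\le c/8,\qquad f_{2\beta}=f_\beta^2\,(1+O(e^{-c\beta/4})).$$

Thus β^{−1}ln f_β converges uniformly there, and ω is analytic near 0.

*Curvature.* We now have ω(k) = Δ + bk^{2j} + … with b > 0 and j ≥ 1. Average the inequality 1 − cos 2ks ≤ 4(1 − cos ks) at k = xβ^{−1/(2j)}, and let β → ∞. This gives

$$1-e^{-b(2x)^{2j}}\le4\,(1-e^{-bx^{2j}}).$$

Letting x → 0 gives 4^j ≤ 4. Hence j = 1 and ω″(0) > 0.

**Step 5: the gap bound.** Take a ring with boundary state Ω at time 0 and d at time t, and put o at time 0. Let G(τ) be the expected number of points of Γ at time τ. Each arc of Γ above time τ turns by ±π, as one sees by lifting it to the half-plane. Equation (2), followed by t → ∞, gives

$$(J_1-J_2)\int_\tau^\infty G\le G(\tau),\qquad G(\tau)=2\sum_x\langle\Omega|S_x^-e^{-\tau H}S_o^+|\Omega\rangle .$$

The vectors S_x⁺Ω lie in 𝒞 and have positive overlap with ψ. So the slowest exponential in G has rate ε₁(L,0). Letting τ → ∞ gives ε₁(L,0) ≥ J₁ − J₂. This completes the proof of Theorem 1. ∎

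**Step 6: the magnetization.** Use an open chain, which has the same limiting free energy. Let K now count all clusters that wind around the time direction. Each has two winding loops, so

$$Z(h)/Z(0)=\mathbb E(1+y)^K,\qquad y=\sinh^2(\beta h/2).$$

Write ν = ν(β,0) = ∫F(β,k)dk/2π. By (16) and ω″(0) > 0, ν equals the integral in (4) up to a relative error O(e^{−cβ}).

Fix h₁ < h₂ < Δ and let |h| ≤ h₂. Divide the chain into blocks of ℓ = ⌊e^{κβ}⌋ cells. Choose κ > 0 so small that (1+y)νℓ ≤ e^{−cβ} and that (11) remains effective with ℓ in place of L.

For the upper bound, reveal the clusters meeting time zero from left to right. At each stage the remainder is dominated by the measure on a long ring. Being connected to a winding cycle is an increasing event. By Step 2, the conditional probability of finding one more winding cluster in the current block is therefore at most

$$q_+=4\nu(\ell+C\beta)(1+O(e^{-c\beta})).$$

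Each block then contributes to 𝔼(1+y)^K a factor at most 1 + yq₊/[1 − (1+y)q₊].

For the lower bound, condition on everything outside a block. Consider small winding clusters that meet time zero at distance at least Cβ from its ends. They lie inside the block. By (P3) and the shares of Step 2, their expected number is at least 4ν(ℓ − Cβ)(1 − O(e^{−cβ})). The argument for (11) shows that at least one exists with probability at least

$$q_-=4\nu\ell\,(1-O(e^{-c\beta})).$$

Each block thus contributes a factor at least 1 + yq₋.

Together the two bounds give

$$\Psi(\beta h):=\lim_{L\to\infty}\frac1L\ln\frac{Z(h)}{Z(0)}=2\nu\,(\cosh\beta h-1)\,[1+O(e^{-c\beta})].$$

The function Ψ is convex and m = Ψ′. Bound Ψ′ between difference quotients with step e^{−cβ/2}min{β|h|,1}. For |h| ≤ h₁ this gives m = 2ν sinh βh [1 + O(e^{−cβ/2})], which is Theorem 2. ∎

In conclusion, the low temperature ESR intensity and susceptibility of the alternating chain are fixed by one triplet band at every dimerization, with exponentially small relative corrections. The gap is at least 4Jδ, and omitting the band prefactor shifts a fitted gap upward by about T/2. The results concern isolated isotropic chains. They do not give a numerical value of Δ or the width of the asymptotic temperature range. Explicit error constants, fields near Δ, and the interchain exchange seen in Ref. [2] are left for further work.
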